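# The sharp density theorem for packing measure on self-similar sets with overlaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qiu proved the sharp inequality $\mathcal P^s(K\cap B(x,r))\ge(2r)^s$ for self-similar subsets of the line of irreducible generalized finite type. We prove it, inside a suitable open set, for every self-similar set in $\mathbb R^d$ that has positive lower Minkowski content and whose dimension is less than one or equals the similarity dimension. No separation condition is assumed. We also prove it for all weakly separated systems. As an application we find the exact packing measure of the Peres–Simon–Solomyak sets, whose Hausdorff measure is zero. We also extend the finite formulas for Hausdorff and packing measure from the line to $\mathbb R^d$.

## 1. Introduction

Let $S_1,\dots,S_m$ be contracting similarities of $\mathbb R^d$ with ratios $r_i$. Let $K$ be their attractor, assumed not to be a point. Its Hausdorff, packing and box dimensions have a common value $s$, and $\mathcal H^s(K)<\infty$ [Fal]. By passing to the affine hull, we assume that $K$ lies in no hyperplane.

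We write $B(x,r)$ for the open ball, $|A|$ for the diameter of $A$, and $r_h$ for the ratio of a similarity $h$. For a word $w$, the symbols $S_w$, $r_w$ and $K_w=S_wK$ have their usual meaning. Put $\rho=\min r_i$, and for $0<r\le1$ put
$$W(r)=\{i_1\dots i_n:\ r_{i_1\dots i_n}<r\le r_{i_1\dots i_{n-1}}\}.$$

Call an open set $U$ meeting $K$ a **window** if
$$\mathcal P^s(K\cap B(x,r))\ge(2r)^s\quad\text{whenever }x\in K\text{ and }B(x,r)\subset U.\tag{1}$$

### Previous results

Qiu [Q1] considered systems on the line that satisfy the generalized finite type condition with open set $(0,1)$ and have an irreducible incidence matrix. He proved that $\mathcal H^s(K\cap J)\le|J|^s$ for intervals $J$, and that $(0,1)$ is a window. Under further assumptions he derived finite formulas for both measures, extending Ayer–Strichartz [AS] and Feng [Fe].

The Hausdorff inequality has since been settled. By Farkas [Far] and Farkas–Fraser [FF], every self-similar set satisfies
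$$\mathcal H^s(A)\le|A|^s\quad\text{for all Borel }A\subset K.\tag{2}$$

The packing inequality cannot be universal, because Orponen [Or] found a self-similar set with $\mathcal P^s(K)=0$. Apart from [Q1], the inequality and the resulting density formula are known under strong separation (Olsen [Ol]; see also [FF]) and under the open set condition (Morán [Mo], Qiu [Q2]). Liu [Li] recently proved an analogue of the Farkas–Fraser theorem without separation, but for a different measure, comparable to $\mathcal P^s$ up to constants.

All these known cases of (1) have $\mathcal H^s(K)>0$. However, Peres, Simon and Solomyak [PSS] showed that $\mathcal H^s(K)=0<\mathcal P^s(K)$ is typical in natural overlapping families. I know of no earlier instance of (1), and no exact value of the packing measure, in that regime.

### New results

We use three conditions. Let $N(r)$ be the largest size of an $r$-separated subset of $K$. Positivity of the lower Minkowski content means:

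**(M)** $\ \liminf_{r\to0}r^sN(r)>0$.

This follows from $\mathcal H^s(K)>0$, but is much weaker.

If $U$ is open and $h$ is a similarity with $K\cap hU=h(K\cap U)$, we call $hU$ a **clean copy** of $U$.

**(C)** There are a ball $U$ centred in $K$ and $c>0$ such that, for every small $r$, there are at least $cr^{-s}$ pairwise disjoint clean copies $hU$ with $cr\le r_h\le r$.

Finally, with the normalization $|K|=1$, the weak separation condition is:

**(WSC)** $\ \ell:=\sup_{x\in K,\ 0<r\le1}\#\{S_w:\ w\in W(r),\ K_w\cap B(x,r)\ne\emptyset\}<\infty$.

Here maps are counted, not words. The WSC follows from the generalized finite type condition [LN], and it implies $\mathcal H^s(K)>0$ [Z], hence (M).

**Theorem 1.** *Assume one of the following:*

- *(a) $s<1$, or more generally $\overline{\dim}_B\,\pi K>s-1$ for every orthogonal projection $\pi$ onto a hyperplane;*
- *(b) $\sum_i r_i^s=1$;*
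- *(c) the WSC holds.*

*Then (M) and (C) are equivalent. If they hold, then $0<\mathcal P^s(K)<\infty$ and the ball in (C) is a window. Moreover, for every window $U$,*
$$\mathcal P^s(K)=\sup\Big\{\frac{(2r)^s}{\lambda(B(x,r))}:\ x\in K,\ B(x,r)\subset U\Big\},\tag{3}$$
*where $\lambda$ is the unique Borel probability measure on $K$ such that*
$$\lambda(S_iE)\ge r_i^s\lambda(E)\quad\text{for all }i\text{ and all Borel }E\subset K.\tag{4}$$

In case (b), $\lambda$ is the self-similar measure with weights $r_i^s$. If $\mathcal H^s(K)>0$, it is normalized Hausdorff measure.

Case (c) is the easy one, and it already contains Qiu's packing theorem (see §3). The main content is in cases (a) and (b), which cover typical systems.

**Corollary 2.** *Fix linear similarities $T_1,\dots,T_m$ of $\mathbb R^d$, $m\ge2$, with ratios below $1/2$ and similarity dimension $\sigma<d$. For Lebesgue almost every $(a_1,\dots,a_m)\in\mathbb R^{md}$, the attractor of $\{T_i+a_i\}$ has $s=\sigma$ and satisfies (M). Hence it has a window and satisfies (3).*

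The supremum in (3) can be evaluated even when the WSC fails.

**Theorem 3.** *Let $m\ge2$, $0<\rho<1/m$ and $a_1<\dots<a_m$. Let $K\subset\mathbb R$ be the attractor of the maps $\rho x+a_i$. Suppose that $\Delta=\max_i(a_{i+1}-a_i)$ is attained at $i=1$ or $i=m-1$. If $m\rho^s=1$ and (M) holds, as is the case for almost every such digit vector, then*
$$\mathcal P^s(K)=(2\Delta/\rho)^s.$$
*In particular, with $s=\log3/\log4$,*
$$\mathcal P^s\Big\{\sum_{n\ge0}d_n4^{-n}:\ d_n\in\{0,1,u\}\Big\}=(8u-8)^s\qquad\text{for almost every }u\ge2.$$

For $m=3$ the condition on $\Delta$ is automatic. For almost every $u\in[3,6]$, the last set has zero $\mathcal H^s$-measure [PSS].

Our final result concerns finite formulas. In $\mathbb R^d$, under strong separation, there is a convergent algorithm for $\mathcal P^s(K)$ with error bounds, and exact values are known for special families [LMM]. Qiu [Q1, §5] considered it unlikely that his finite formulas extend to $\mathbb R^d$, even for $s<1$.

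Normalize $|K|=1$, fix $0<\delta\le1$, and let $\Omega$ be the open $\delta$-neighbourhood of $K$. The **type** of a word $w$ is the set $\Omega\cap S_w^{-1}K$.

**Theorem 4.** *Let $K\subset\mathbb R^d$ have $s<1$, satisfy the WSC, and have at most $q$ types. Choose a word $u$ such that $U=S_u\Omega$ is a window; §3 provides one. Put $\kappa=(\rho^s/(2\ell))^{1/(1-s)}$, and choose $n$ with*
$$(\max_i r_i)^n<\tfrac12\kappa\rho^q\delta r_u.$$
*Let $\mathcal A_n$ be the finite family of nonempty unions of level-$n$ cylinders. Then*
$$\mathcal H^s(K)=\min_{A\in\mathcal A_n}\frac{|A|^s}{\lambda(A)},\qquad \mathcal P^s(K)=\max_{A\in\mathcal A_n}\frac{(2\operatorname{rad}A)^s}{\lambda(A)},$$
*where $\operatorname{rad}A=\max_{x\in A}\operatorname{dist}\big(x,(K\setminus A)\cup(\mathbb R^d\setminus U)\big)$.*

Theorem 4 applies to every strongly separated system with $s<1$, whatever its ratios and rotations. There one takes $\delta$ to be the least distance between first-level pieces, $q=1$, and $u$ empty.

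It also applies, when $s<1$, to overlapping systems $b^{-n_i}O_ix+a_i$ with integers $b\ge2$ and $n_i\ge1$, signed permutation matrices $O_i$, and $a_i\in\mathbb Q^d$. Indeed, nearby cylinders of comparable size then give only finitely many maps $S_w^{-1}S_v$. Irreducibility, preservation of orientation and Assumptions A and B of [Q1] are not needed.

### Limits of the results

- Condition (M) cannot be omitted from Theorem 1. Orponen's example satisfies (a) and (b) and has no window.
- The alternatives (a)–(c) cannot all be omitted. There is a planar self-similar set of positive area and empty interior [CJPPS]. It satisfies (M), but $\mathcal P^2(K\cap B(x,r))<\mathcal P^2(B(x,r))=(2r)^2$ for every ball.
- I do not decide whether $\mathcal P^s(K)>0$ alone gives a window when $s<1$.
- Theorem 4 does not in general cover touching pieces with incommensurable ratios, which [AS, Fe, Q1] treat on the line. Theorem 1 does cover those systems.

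## 2. Preliminaries

In §§2–4 we normalize $|K|=1$. Put $P=\mathcal P^s(K)$ and $\nu=\mathcal P^s|_K$. We use two published facts.

First, a compact set of finite packing premeasure has packing measure equal to that premeasure [FHW]. Second, if $P<\infty$, then [Ma, Theorem 6.10]
$$\liminf_{r\to0}\frac{\nu(B(x,r))}{(2r)^s}=1\quad\text{for }\nu\text{-almost every }x.\tag{5}$$

If $x\in K$ and $0<r\le1$, then $B(x,r)$ contains a cylinder $K_w$ with $w\in W(r)$. Such a word has $r_w\ge\rho r$.

**Lemma 5.** *We always have $P<\infty$, and (M) implies $P>0$. If $P>0$, then $\lambda=\nu/P$ is the only probability measure on $K$ satisfying (4), and*
$$\lambda(B(x,r))\ge(\rho r)^s\qquad(x\in K,\ 0<r\le1).\tag{6}$$

*Proof.* Finitely many disjoint balls centred in $K$, with radii $t_j\le1$, contain disjoint cylinders of ratios at least $\rho t_j$. These generate a strongly separated self-similar subset of $K$, so $\sum(\rho t_j)^s\le1$. Thus the packing premeasure is finite and equals $P$. Under (M) it is positive. Properties (4) and (6) follow by scaling.

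For uniqueness, let $C$ be a finite disjoint union of cylinders. By (5) and Vitali's covering theorem for Radon measures, almost all of $K\setminus C$ is covered by disjoint closed balls $\overline B(x,t)$ that miss $C$, with $x\in K$, $t\le1$ and $\nu(\overline B(x,t))\le2(2t)^s$. Each contains a cylinder of $\nu$-measure at least $P(\rho t)^s$. So finitely many new disjoint cylinders cover a fixed proportion of $K\setminus C$.

Iterating gives disjoint cylinders $K_{w_j}$ with $\sum_jr_{w_j}^s=1$. Any probability $\mu$ on $K$ satisfying (4) has $\mu\ge\sum_jr_{w_j}^s(S_{w_j})_*\mu$. Both sides have mass one, so they are equal. The right side is a contraction in $\mu$ for the Wasserstein metric, so it has only one fixed point. ∎

## 3. Clean copies give a window

**Proposition 6.** *For any self-similar set, (C) implies (M), the ball in (C) is a window, and (3) holds for every window.*

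*Proof.* The centres of the clean copies lie in $K$ and are separated by a constant multiple of $r$. This gives (M), so $0<P<\infty$.

Suppose $x\in K$, $B(x,t)\subset U$ and $\nu(B(x,t))<(2t)^s$. Choose $0<\eta<t$ and $\theta<1$ with
$$\nu(B(x,t))\le\theta\,(2(t-\eta))^s.$$
Let $E_r$ be the union of the sets $hB(x,\eta)$ over the clean copies at scale $r$. Then
$$\nu(E_r)\ge c^{1+s}\nu(B(x,\eta))>0,$$
so $E=\limsup_nE_{2^{-n}}$ has positive measure.

If $y\in hB(x,\eta)$, then $B(y,r_h(t-\eta))\subset hB(x,t)$. Since the copy is clean,
$$\nu\big(B(y,r_h(t-\eta))\big)\le r_h^s\,\nu(B(x,t))\le\theta\,(2r_h(t-\eta))^s.$$
So the lower density is at most $\theta$ on $E$, contradicting (5). Hence $U$ is a window.

For any window, (1) bounds the supremum in (3) by $P$. The window has positive $\nu$-measure, so (5) holds at some point of $K$ inside it. This gives equality. ∎

**Proof of Theorem 1 in case (c).** We use the maximality device of Feng and Lau [FL]. Let $U=B(x_0,t_0)$ attain the number $\ell$, with maps $S_{w_1},\dots,S_{w_\ell}$.

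For any word $v$, the words $vw_j$ belong to $W(r_vt_0)$. They give $\ell$ distinct maps whose cylinders meet $S_vU$. By maximality there are no other such maps. Hence $K\cap S_vU\subset S_vK$, and $S_vU$ is a clean copy of $U$.

By (M), there is a $4r$-separated subset of $K$ whose size is at least a constant times $r^{-s}$. For each of its points $x$, choose $v\in W(r)$ with $x\in K_v$. The copies $S_vU\subset B(x,2r)$ are disjoint. This proves (C), and Proposition 6 applies. ∎

In Theorem 4 one may therefore take any $u$ with $S_u\Omega\subset B(x_0,t_0)$.

**Qiu's theorem as a special case.** If a window contains a clean copy of an open set $V$ meeting $K$, then $V$ is a window, by scaling. In [Q1], irreducibility implies that every island contains an island of the same type as $[0,1]$. The interior of that island is a clean copy of $(0,1)$. Every window contains an island, so $(0,1)$ is a window. This recovers Theorem 1.2 and Corollary 1.4 of [Q1].

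## 4. Positive Minkowski content gives clean copies

Assume (M), together with (a) or (b). By Lemma 5 and Proposition 6, it remains to prove (C).

We first show that limits of magnifications of $K$ with bounded mass are finite unions of copies of $K$. This produces many approximately clean copies of one ball. A recurrence argument then turns them into exactly clean copies.

### 4.1. Light views

For $x\in K$ and $0<r\le1$, define the *view*
$$F(x,r)=\frac1r\Big(\bigcup\{K_w:\ w\in W(r),\ K_w\cap B(x,r)\ne\emptyset\}-x\Big).$$
It is a compact subset of $B(0,2)\cap r^{-1}(K-x)$, and it agrees with $r^{-1}(K-x)$ in $B(0,1)$.

Call $(x,r)$ **$D$-light** if $\lambda(B(x,3r))\le D(\rho r)^s$. Let $\mathcal F_D$ be the closure, in the Hausdorff metric, of the set of views at $D$-light pairs. It is compact. Let $G$ be the compact set of similarities $g$ with $\rho\le r_g\le1$ and $gK\subset\overline B(0,2)$.

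Every $F\in\mathcal F_D$ has the following properties.

**(F1)** $0\in F$, and $F$ is a union of sets $gK$ with $g\in G$.

**(F2)** Any finite family of disjoint closed balls centred in $F$, with radii $t_j\le1$, has $\sum t_j^s\le D$. In particular, $\mathcal P^s(F)<\infty$ and $\overline{\dim}_BF\le s$.

For light views, (F1) is immediate and (F2) follows from (6). Both properties pass to Hausdorff limits.

Light pairs are plentiful:

**(L)** For every cylinder $K_u$, including $K$ itself, there are $b,D>0$ such that, for all small $r$, the cylinder contains a $6r$-separated set of at least $br^{-s}$ points $x$ with $(x,r)$ $D$-light.

Indeed, (M) gives a $6r$-separated subset of $K_u$ with at least $2br^{-s}$ points, for some $b>0$. The balls $B(x,3r)$ about these points are disjoint, so at most $(\rho r)^{-s}/D$ of them fail to be light. Take $D=\rho^{-s}/b$.

### 4.2. Limits of light views are finite unions

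The idea that maps near the identity produce segments in tangent sets comes from [FHOR]. Here we must produce the segments inside a limit of *light* views.

**Lemma 7.** *Every $F\in\mathcal F_D$ is a finite union of sets $gK$ with $g\in G$.*

*Proof in case (b).* The cylinders indexed by $W(r)$ cover $K$, and their $\lambda$-measures sum to one. So they are disjoint up to null sets. Each has measure at least $(\rho r)^s$. A $D$-light view is therefore a union of at most $D$ sets $gK$, and this passes to limits.

*Proof in case (a).* Suppose that the compact set $\{g\in G:gK\subset F\}$ is infinite. Compose with the inverse of an accumulation point. We obtain a compact set $F'$ with $\mathcal P^s(F')<\infty$, and similarities $g_n\to\mathrm{id}$ with $g_n\ne\mathrm{id}$ and $g_nK\subset F'$.

Put $\varepsilon_n=\max_{x\in K}|g_nx-x|$. Finiteness of $\mathcal P^s(F')$ gives
$$\eta_n:=\mathcal P^s(g_nK\setminus K)\le\mathcal P^s\{y\in F':0<\operatorname{dist}(y,K)\le\varepsilon_n\}\longrightarrow0.$$

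Since $K$ lies in no hyperplane, the supremum over $K$ is a norm on affine maps. Hence $\varepsilon_n>0$, and $g_n-\mathrm{id}$ is $C\varepsilon_n$-Lipschitz for a constant $C$. Pass to a subsequence along which points attaining $\varepsilon_n$ converge. Then there is a fixed cylinder $K_u$ such that, for large $n$,
$$\varepsilon_n/2\le|g_nx-x|\le\varepsilon_n\qquad(x\in K_u).$$

Choose $L_n\to\infty$ so slowly that $t_n:=L_n\varepsilon_n\to0$ and $\eta_nL_n^{2s}\to0$. By (L), there is a $6t_n$-separated set $Y_n\subset K_u$ of at least $b't_n^{-s}$ points that are $D'$-light at scale $t_n$. The constants $b',D'$ do not depend on $n$.

Call $x\in Y_n$ *bad* if some $y\in K\cap B(x,t_n)$ has $\operatorname{dist}(g_ny,K)\ge\varepsilon_n/L_n$. In that case the ball $B(g_ny,\varepsilon_n/L_n)$ misses $K$ and lies in $B(x,3t_n)$. By (6), its intersection with $g_nK$ has packing measure at least
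$$c'(\varepsilon_n/L_n)^s=c't_n^sL_n^{-2s},$$
for a constant $c'>0$. The balls $B(x,3t_n)$ are disjoint. So the number of bad points is at most $\eta_nL_n^{2s}t_n^{-s}/c'=o(t_n^{-s})$.

For large $n$ we can thus choose $x_n\in Y_n$ that is not bad. Put
$$F_n=F(x_n,t_n),\qquad v_n=(g_nx_n-x_n)/\varepsilon_n.$$

Given $z\in F_n\cap B(0,1/2)$, apply $g_n$ to $x_n+t_nz$, move to a nearest point of $K$, and rescale. For large $n$ the resulting point $z'$ lies in $B(0,1)$, hence in $F_n$. By the Lipschitz bound and the choice of $x_n$,
$$|z'-z-v_n/L_n|\le C\varepsilon_n+L_n^{-2}=\delta_n/L_n,\qquad\text{where }\delta_n:=Ct_n+1/L_n\to0.$$
Starting from $z\in F_n\cap B(0,1/4)$, this step can be repeated $\lfloor L_n/8\rfloor$ times without leaving $B(0,1/2)$. Therefore
$$\operatorname{dist}(z+jv_n/L_n,\ F_n)\le\delta_n\qquad(0\le j\le L_n/8).$$

Along a subsequence, $F_n\to F_\infty\in\mathcal F_{D'}$ and $v_n\to v$, with $|v|\ge1/2$. In the limit,
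$$\big(F_\infty\cap B(0,1/4)\big)+[0,\tfrac18]\,v\subset F_\infty.$$

By (F1), $F_\infty\cap B(0,1/4)$ contains a similar copy $E$ of $K$. Let $\pi$ be the projection onto $v^\perp$. An $r$-separated set of $k$ points in $\pi E$ gives an $r$-separated set of at least $k/(16r)$ points in $E+[0,\frac18]v$. Also, $\pi E$ is similar to a hyperplane projection of $K$. So (a) gives
$$\overline{\dim}_BF_\infty\ge1+\overline{\dim}_B\,\pi E>s,$$
contradicting (F2). ∎

### 4.3. Approximately clean copies

Apply (L) to $K$, and fix the resulting $b$ and $D$. Let $X_n$ be the set it provides at scale $2^{-n}$, with $X_n=\emptyset$ for the finitely many remaining $n$. By (6), $\#X_n\le\rho^{-s}2^{ns}$.

Consider the countably many balls $V=B(p,2\xi)$ with $p$ in a fixed countable dense subset of $K$ and $\xi\in(0,1]$ rational. Let $\mathcal F(V)$ consist of those $F\in\mathcal F_D$ for which some $g\in G$ satisfies
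$$gV\subset B(0,1),\qquad F\cap gV=g(K\cap V).\tag{7}$$
Each $\mathcal F(V)$ is closed, because $G$ is compact and $V$ is open.

These families cover $\mathcal F_D$. To see this, use Lemma 7 to choose a minimal finite family of sets $gK\subset F$, $g\in G$, covering $F\cap B(0,1)$. Some point of $F\cap B(0,1)$ lies in exactly one member $gK$. Near that point $F$ coincides with $gK$, which gives (7) for some $V$.

The measures
$$Q_N=\frac1N\sum_{n=1}^N2^{-ns}\sum_{x\in X_n}\delta_{F(x,2^{-n})}$$
on $\mathcal F_D$ have bounded mass. Let $Q$ be a weak limit point; its mass is at least $b$. Fix $V=B(p,2\xi)$ with $\gamma:=Q(\mathcal F(V))>0$. We will prove (C) for
$$U=B(p,\xi).$$
Write also $U'=B(p,\xi/4)$.

Let $0<\varepsilon<\xi/8$. Consider each $x\in X_n$ whose view $F(x,2^{-n})$ is at distance less than $\rho\varepsilon$ from some $F\in\mathcal F(V)$. Choose one such $F$ and one $g$ as in (7), and put $h=x+2^{-n}g$. Let $H_n^\varepsilon$ be the set of these maps. The portmanteau theorem, applied to the open $\rho\varepsilon$-neighbourhood of $\mathcal F(V)$, gives
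$$\limsup_{N\to\infty}\frac1N\sum_{n=1}^N2^{-ns}\,\#H_n^\varepsilon\ge\gamma.\tag{8}$$

For $h\in H_n^\varepsilon$, the balls $hU\subset B(x,2^{-n})$ are pairwise disjoint, and
$$\rho2^{-n}\le r_h\le2^{-n},\qquad\lambda(hU)\le D2^{-ns}.\tag{9}$$

The sets $g^{-1}F(x,2^{-n})$ and $g^{-1}F$ are at Hausdorff distance less than $\varepsilon$. Inside $V$ they agree with $h^{-1}K$ and $K$ respectively. Hence
$$\begin{aligned}\operatorname{dist}(y,h^{-1}K)&\le\varepsilon&&\text{for }y\in K\cap U,\\ \operatorname{dist}(y,K)&\le\varepsilon&&\text{for }y\in h^{-1}K\cap U.\end{aligned}\tag{10}$$

Taking $y=p$ shows that $hU'$ contains a ball of radius $r_h\xi/8$ centred in $K$. Put
$$A_n^\varepsilon=\bigcup_{h\in H_n^\varepsilon}hU'.$$
By (6) and (8), there is $\beta>0$, **independent of $\varepsilon$**, such that
$$\limsup_{N\to\infty}\frac1N\sum_{n=1}^N\lambda(A_n^\varepsilon)>\beta.\tag{11}$$

### 4.4. Recurrence

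Let $\mathcal R$ be the set of integers $k\ge1$ with the following property: for arbitrarily small $\varepsilon$, there is $n$ with
$$\lambda(A_n^\varepsilon\cap A_{n+k}^\varepsilon)\ge\beta^2/2.\tag{12}$$
We show that $\mathcal R$ is infinite and has bounded gaps. The argument is the one used for Khintchine's recurrence theorem.

Fix an integer $J\ge2/\beta^2$, and let $Z$ be any set of $J$ nonnegative integers. By (11), for each $\varepsilon$ there is $n$ with $\sum_{z\in Z}\lambda(A_{n+z}^\varepsilon)\ge J\beta$. By Cauchy–Schwarz,
$$\sum_{z,z'\in Z}\lambda(A_{n+z}^\varepsilon\cap A_{n+z'}^\varepsilon)\ge J^2\beta^2.$$
The diagonal contributes at most $J\le J^2\beta^2/2$. So some term with $z\ne z'$ is at least $\beta^2/2$. One pair works for arbitrarily small $\varepsilon$. Thus two elements of $Z$ differ by an element of $\mathcal R$.

Now take a maximal set $Z_0$ of nonnegative integers with no difference in $\mathcal R$. It has fewer than $J$ elements. By maximality, every $k>\max Z_0$ satisfies $k-z\in\mathcal R$ for some $z\in Z_0$. This proves the claim.

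### 4.5. Exactly clean copies

Fix $k\in\mathcal R$ with $2^{-k}\le\rho/8$, and take $\varepsilon$ and $n$ satisfying (12). Since $\#H_n^\varepsilon\le\rho^{-s}2^{ns}$, some $h\in H_n^\varepsilon$ has
$$\lambda(hU'\cap A_{n+k}^\varepsilon)\ge\tfrac12\beta^2\rho^s2^{-ns}.$$
By (9), at least $c_12^{ks}$ maps $h'\in H_{n+k}^\varepsilon$ have $h'U\cap hU'\ne\emptyset$, where $c_1=\beta^2\rho^s/(2D)$. Keep $\lceil c_12^{ks}\rceil$ of them, and for each put $f_\varepsilon=h^{-1}h'$.

The maps $f_\varepsilon$ have ratios in $[\rho2^{-k},\rho^{-1}2^{-k}]$. The balls $f_\varepsilon U$ are disjoint, meet $U'$, and have diameter at most $\xi/4$. So they lie in $U$.

With $k$ fixed, let $\varepsilon\to0$ along a sequence for which all these maps converge. The limit maps $f$ satisfy the same ratio bounds, and the open balls $fU\subset U$ are disjoint.

Each $fU$ is a clean copy. To see this, put
$$E_\varepsilon=h^{-1}K=f_\varepsilon(h'^{-1}K),$$
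and let $y\in fU$. Since $y\in U$ and $U$ is open, (10) for $h$ gives
$$y\in K\iff\operatorname{dist}(y,E_\varepsilon)\to0.$$
Since $f_\varepsilon\to f$ and $f^{-1}y\in U$, (10) for $h'$ gives
$$y\in fK\iff\operatorname{dist}(y,E_\varepsilon)\to0.$$
Therefore $K\cap fU=f(K\cap U)$.

So for every large $k\in\mathcal R$ there are at least $c_12^{ks}$ disjoint clean copies of $U$, with ratios in $[\rho2^{-k},\rho^{-1}2^{-k}]$. Since $\mathcal R$ has bounded gaps, (C) follows. This completes the proof of Theorem 1. ∎

## 5. Proof of Corollary 2

The proof is a transversality argument as in [So, PSS]; see also [R].

Let $\mathbb P$ be the Bernoulli measure with weights $r_i^\sigma$. Let
$$\Pi_a\omega=\sum_{n\ge1}T_{\omega_1}\cdots T_{\omega_{n-1}}a_{\omega_n}$$
be the coding map, and put $\theta=\max r_i/(1-\max r_i)<1$.

If $\omega_1=i\ne j=\tau_1$, then
$$\Pi_a\omega-\Pi_a\tau=a_i-a_j+\sum_kE_ka_k$$
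for matrices $E_k$ with $\sum_k\|E_k\|\le2\theta$. One of $\|E_i\|$ and $\|E_j\|$ is at most $\theta$. So the coefficient of $a_i$ or of $a_j$ has determinant at least $(1-\theta)^d$ in absolute value.

Fix a cube in $\mathbb R^{md}$, and let $\omega\ne\tau$ have longest common prefix $w$. By Fubini, the set of $a$ in the cube with $|\Pi_a\omega-\Pi_a\tau|\le r$ has measure at most $C\min\{1,(r/r_w)^d\}$. Moreover, for $0<t\le1$,
$$(\mathbb P\times\mathbb P)\{r_w<t\}=\sum_{v\in W(t)}r_v^{2\sigma}\le t^\sigma.$$

Put $I_a(r)=(\mathbb P\times\mathbb P)\{|\Pi_a\omega-\Pi_a\tau|\le r\}$. Since $\sigma<d$, its integral over the cube is at most
$$C\Big(r^\sigma+\sum_{j\ge0}2^{-jd}(2^{j+1}r)^\sigma\Big)\le C'r^\sigma.$$
By Fatou's lemma, $\liminf_{r\to0}r^{-\sigma}I_a(r)<\infty$ for almost every $a$.

Fix such an $a$. Let $N'(r)$ be the least number of sets of diameter at most $r$ that cover $K$. Cauchy–Schwarz gives $I_a(r)\ge1/N'(r)$, so $\limsup_{r\to0}r^\sigma N'(r)>0$.

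For $r\le t\le1$, the set $K$ is covered by the cylinders indexed by $W(r/t)$, of which there are at most $(\rho r/t)^{-\sigma}$. Each is covered by $N'(t)$ sets of diameter at most $r$. Hence
$$r^\sigma N'(r)\le\rho^{-\sigma}t^\sigma N'(t).$$
It follows that $t^\sigma N'(t)$ is bounded above and away from zero on $(0,1]$. So $s=\sigma$ and (M) holds, and Theorem 1(b) applies. ∎

## 6. Proof of Theorem 3

By reflection we may assume $\Delta=a_m-a_{m-1}$. Theorem 1 applies, and $\lambda=\frac1m\sum_i(S_i)_*\lambda$. Put $R=\Delta/\rho$. Since $m\rho<1$, we have $s<1$ and
$$|K|\le\frac{(m-1)\Delta}{1-\rho}<R.$$

**Upper bound.** For $r>0$ put
$$\psi(r)=\inf_{x\in K}\lambda(B(x,r)),\qquad\varphi(r)=\min\{1,(r/R)^s\}.$$
Set both functions equal to zero for $r\le0$.

If $x=S_iy$ with $y\in K$, then $S_j^{-1}B(x,r)\supset B\big(y,(r-|i-j|\Delta)/\rho\big)$. When the numbers $|i-j|$, $1\le j\le m$, are listed in increasing order, they are at most $0,1,\dots,m-1$ respectively. Therefore
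$$\psi(r)\ge\frac1m\sum_{k=0}^{m-1}\psi\Big(\frac{r-k\Delta}{\rho}\Big).\tag{13}$$
With $t=r/\Delta$, subadditivity of $t\mapsto t^s$ gives
$$\varphi(r)=\frac{\min\{m,t^s\}}m\le\frac1m\sum_{k=0}^{m-1}\min\{1,(t-k)_+^s\}=\frac1m\sum_{k=0}^{m-1}\varphi\Big(\frac{r-k\Delta}{\rho}\Big).\tag{14}$$

Let $\theta=\inf_{r>0}\psi(r)/\varphi(r)$, so that $\theta\le1$. For $r\le\Delta$ we have $\varphi(r)=\varphi(r/\rho)/m$ and $\psi(r)\ge\psi(r/\rho)/m$. So the infimum may be taken over $r>\Delta$.

For such $r$ we have $\psi(r/\rho)=\varphi(r/\rho)=1$. Then (13) and (14) give
$$\psi(r)\ge\frac1m+\theta\Big(\varphi(r)-\frac1m\Big)\ge\Big(\theta+\frac{1-\theta}m\Big)\varphi(r).$$
This forces $\theta=1$. Thus $\lambda(B(x,r))\ge(r/R)^s$ for all $x\in K$ and $r\le R$. By (5), $\mathcal P^s(K)\le(2R)^s$.

**Lower bound.** Let $b=\max K$, the fixed point of $S_m$. For $r\le\Delta$, the ball $B(b,r)$ misses $K_1,\dots,K_{m-1}$, so $\lambda(B(b,r))=\lambda(B(b,r/\rho))/m$. Hence
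$$\lambda(B(b,\rho^kR))=m^{-k}\qquad(k\ge0).$$

Let $U$ be a window, given by Theorem 1. Since $K$ has empty interior, there are $z\in K\cap U$ and $\varepsilon>0$ with $K\cap(z,z+\varepsilon)=\emptyset$. Choose $n$ with $\rho^n|K|<\varepsilon$.

Any level-$n$ cylinder $K_w$ containing $z$ has $z$ as its maximum. So $S_wb=z$, which determines the map $S_w$. Distinct words of length $n$ give distinct maps, since otherwise $m\rho^s>1$. Thus exactly one word $w$ of length $n$ has $z\in K_w$.

For large $k$, the ball $B(z,\rho^{n+k}R)$ lies in $U$ and misses all other level-$n$ cylinders. Its $\lambda$-measure is therefore
$$m^{-n}\lambda(B(b,\rho^kR))=\rho^{(n+k)s}.$$
Now (3) gives $\mathcal P^s(K)\ge(2R)^s$.

**Typical digits.** Corollary 2 gives the hypotheses for almost every digit vector. They are invariant under affine changes of the digits. By Fubini, they hold for the digits $\{0,1,u\}$ with $\rho=1/4$ and almost every $u$. For $u\ge2$ we have $\Delta=u-1$, which gives the value $(8u-8)^s$. ∎

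## 7. Proof of Theorem 4

The WSC gives $\lambda(B(x,r))\le\ell r^s$ for $x\in K$. Hence $\lambda(A)\le\ell|A|^s$ for compact $A\subset K$.

We show that the sets competing in both extremal problems may be taken large and surrounded by a definite gap. This extends the blow-up and perturbation method of [AS] beyond the line.

**Blow-up.** Write $T(w)=\Omega\cap S_w^{-1}K$. Since $S_i\Omega\subset\Omega$, we have $T(wi)=\Omega\cap S_i^{-1}T(w)$. So the types are the states of a finite automaton. In particular, for all words $v,w$ there is $w'$ of length less than $q$ with $T(vw')=T(vw)$.

Let $x\in K_v$ and $0<t\le\delta r_v$. Choose $w$ with $x\in K_{vw}$ and $\rho\delta r_{vw}<t\le\delta r_{vw}$. Then $B(x,t)\subset S_{vw}\Omega$. Applying $S_{vw'}S_{vw}^{-1}$ shows that
$$B(x,t)\text{ has a clean copy }B(x',t')\subset S_v\Omega\text{ with }t'>\rho^q\delta r_v.\tag{15}$$

**Hausdorff measure.** By Lemma 5, $\lambda$ is normalized Hausdorff measure. So (2) and the mass distribution principle give
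$$\mathcal H^s(K)^{-1}=\sup\{\lambda(A)/|A|^s:\ A\subset K\text{ compact},\ |A|>0\}.$$

If $|A|<\delta/2$, apply (15) with $v$ empty, $x\in A$ and $t=2|A|$. This shows that we may restrict to $|A|\ge\rho^q\delta/2$. On this compact family of sets the quotient is upper semicontinuous, so it has a maximizer $A$.

Let $y\in K\setminus A$ and $e=\operatorname{dist}(y,A)$. Adding $K\cap\overline B(y,e)$ to $A$ increases the diameter by at most $2e$. By (6), it increases the measure by at least $(\rho e)^s$. Maximality gives
$$(\rho e)^s\le\lambda(A)\big((1+2e/|A|)^s-1\big)\le2\ell e|A|^{s-1}.$$
Thus $e\ge\kappa|A|$, which exceeds the diameter of every level-$n$ cylinder. So each level-$n$ cylinder meeting $A$ lies in $A$, and $A\in\mathcal A_n$. This proves the first formula.

**Packing measure.** Since $U$ is a window, $(2\operatorname{rad}A)^s\le P\lambda(A)$ for every $A\in\mathcal A_n$.

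For the converse, choose $x\in K_u$ at which (5) holds, and let $0<r\le\delta r_u$. The function $t\mapsto\lambda(B(x,t))/t$ is lower semicontinuous. By (6) and $s<1$, it tends to infinity as $t\to0$. Let $t$ minimize it on $(0,r]$. Then
$$\frac{\lambda(B(x,t))}{t^s}\le t^{1-s}\,\frac{\lambda(B(x,r))}{r}\le\frac{\lambda(B(x,r))}{r^s}.\tag{16}$$

Let $y\in K\cap B(x,t)$ and $e=t-|x-y|$. The ball $B(y,e)$ lies in $B(x,t)\setminus B(x,t-2e)$, where a ball of nonpositive radius is empty. By (6) and the minimality of $t$,
$$(\rho e)^s\le\lambda(B(x,t))-\lambda(B(x,t-2e))\le\frac{2e}t\lambda(B(x,t))\le2\ell et^{s-1}.$$
So $e\ge\kappa t$. That is, $K\cap B(x,t)\subset\overline B(x,(1-\kappa)t)$.

Apply (15) with $v=u$, and put $A=K\cap B(x',t')$. Then $\operatorname{dist}(A,K\setminus A)\ge\kappa t'$, so $A\in\mathcal A_n$. Also $\operatorname{rad}A\ge t'$. By (16),
$$\frac{(2\operatorname{rad}A)^s}{\lambda(A)}\ge\frac{(2t)^s}{\lambda(B(x,t))}\ge\frac{(2r)^s}{\lambda(B(x,r))}.$$
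By (5), the upper limit of the right side as $r\to0$ is $P$. This proves the second formula. ∎

## References

[AS] E. Ayer, R. Strichartz, *Exact Hausdorff measure and intervals of maximum density for Cantor sets*, Trans. Amer. Math. Soc. 351 (1999).

[CJPPS] M. Csörnyei, T. Jordan, M. Pollicott, D. Preiss, B. Solomyak, *Positive-measure self-similar sets without interior*, Ergodic Theory Dynam. Systems 26 (2006).

[Fal] K. Falconer, *Dimensions and measures of quasi self-similar sets*, Proc. Amer. Math. Soc. 106 (1989).

[Far] Á. Farkas, *Projections of self-similar sets with no separation condition*, Israel J. Math. 214 (2016).

[FF] Á. Farkas, J. Fraser, *On the equality of Hausdorff measure and Hausdorff content*, J. Fractal Geom. 2 (2015); arXiv:1411.0867.

[Fe] D.-J. Feng, *Exact packing measure of linear Cantor sets*, Math. Nachr. 248–249 (2003).

[FHW] D.-J. Feng, S. Hua, Z.-Y. Wen, *Some relations between packing premeasure and packing measure*, Bull. London Math. Soc. 31 (1999).

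[FL] D.-J. Feng, K.-S. Lau, *Multifractal formalism for self-similar measures with weak separation condition*, J. Math. Pures Appl. 92 (2009).

[FHOR] J. Fraser, A. Henderson, E. Olson, J. Robinson, *On the Assouad dimension of self-similar sets with overlaps*, Adv. Math. 273 (2015).

[LN] K.-S. Lau, S.-M. Ngai, *A generalized finite type condition for iterated function systems*, Adv. Math. 208 (2007).

[Li] P. Liu, *A covering construction of labelled packing measure and content*, arXiv:2609.26335.

[LMM] M. Llorente, M. E. Mera, M. Morán, *Rate of convergence: the packing and centered Hausdorff measures of totally disconnected self-similar sets*, arXiv:1602.03567.

[Ma] P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge University Press, 1995.

[Mo] M. Morán, *Computability of the Hausdorff and packing measures on self-similar sets and the self-similar tiling principle*, Nonlinearity 18 (2005).

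[Ol] L. Olsen, *Density theorems for Hausdorff and packing measures of self-similar sets*, Aequationes Math. 75 (2008).

[Or] T. Orponen, *On the packing measure of self-similar sets*, Nonlinearity 26 (2013); arXiv:1212.4813.

[PSS] Y. Peres, K. Simon, B. Solomyak, *Self-similar sets of zero Hausdorff measure and positive packing measure*, Israel J. Math. 117 (2000).

[Q1] H. Qiu, *Exact Hausdorff and packing measures of linear Cantor sets with overlaps*, arXiv:1207.4844.

[Q2] H. Qiu, *Continuity of packing measure function of self-similar iterated function systems*, arXiv:1207.4843.

[R] M. Rams, *Generic behavior of iterated function systems with overlaps*, Pacific J. Math. 218 (2005).

[So] B. Solomyak, *Measure and dimension for some fractal families*, Math. Proc. Cambridge Philos. Soc. 124 (1998).

[Z] M. Zerner, *Weak separation properties for self-similar sets*, Proc. Amer. Math. Soc. 124 (1996).
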